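\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{The optimal sample size of sequential importance sampling\\ for perfect matchings in dense bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on counting perfect matchings by sequential importance sampling with doubly stochastic scaling. First, we find the worst-case number of samples needed for any fixed accuracy on bipartite graphs with $n$ vertices on each side and minimum degree at least $(\frac12+\lambda)n$, for every $0\le\lambda<\frac12$. It is $n^{\kappa(\lambda)+o(1)}$ for an explicit $\kappa(\lambda)\le1$. The exponent known before, $\frac{1-2\lambda}{\lambda}\epsilon^{-2}$, is unbounded as $\lambda$ or the error $\epsilon$ tends to zero.

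Second, for $\lambda>0$ we find the sample size of each individual graph. It has a cutoff at $n^{(S-1)/2}$, where $S$ is the sum of the squared entries of the scaled matrix.

Third, we locate the end of the polynomial range. Polynomially many samples in $n$ and $1/\epsilon$ suffice for all graphs with minimum degree at least $(n-k)/2$ if and only if $k=O(\log n)$.
\end{abstract}

\section{Introduction}

Let $G(X,Y)$ be a bipartite graph with $|X|=|Y|=n$ and adjacency matrix $A$, and let $M(G)=\per A$ be its number of perfect matchings. Exact evaluation of $M(G)$ is \#P-complete \cite{Val}. Markov chains approximate it in polynomial time \cite{JSV}, but in computations one often prefers sequential importance sampling (SIS), which builds a matching one edge at a time \cite{Ras,BS}. We ask how many samples this method needs.

The version we study is that of Alimohammadi, Diaconis, Roghani and Saberi \cite{ADRS}. Let $Q$ be the doubly stochastic scaling of $A$. The rows are visited in a uniformly random order. Each row $i$ picks a column $j$ with probability proportional to $Q_{ij}$, among the columns that keep the partial matching extendable to a perfect one. If $p_l$ is the product of the probabilities of the picks in the $l$th of $N$ independent runs, then
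\[
I_N=\frac1N\sum_{l=1}^N\frac1{p_l}
\]
is an unbiased estimator of $M(G)$.

Call $G$ \emph{$\lambda$-dense} if all its degrees are at least $(\frac12+\lambda)n$. The main theorem of \cite{ADRS} says that for fixed $\lambda,\epsilon>0$ and large $n$, the expected relative error is at most $\epsilon$ once $N\ge C_{\lambda,\epsilon}n^{\frac{1-2\lambda}{\lambda}\epsilon^{-2}}$. To our knowledge, no exponent independent of $\epsilon$ has been proved for this estimator on these graphs. We determine the best possible exponent, and we include the endpoint $\lambda=0$. Put
\begin{equation}\label{eq:kappa}
r=\frac{1-2\lambda}{1+2\lambda},\qquad
\Phi(w)=w^2+\frac{r-w}{1-rw},\qquad
\kappa(\lambda)=\frac12\sup_{0\le w<r}\Phi(w).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $0\le\lambda<\frac12$ and $\epsilon,\delta>0$. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] For every $\lambda$-dense graph $G$ and every $N\ge n^{\kappa(\lambda)+\delta}$,
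\begin{equation}\label{eq:goal}
\E\Big(\frac{|I_N-M(G)|}{M(G)}\Big)\le\epsilon .
\end{equation}
\item[(ii)] There is a $\lambda$-dense graph $G$ with $\PP(I_N\ge\epsilon M(G))\le\epsilon$ for every $N\le n^{\kappa(\lambda)-\delta}$.
\end{enumerate}
\end{theorem}

We have $r\le2\kappa(\lambda)\le r+r^2$ and $\kappa(0)=1$. In particular, a sublinear number of samples is enough whenever $\lambda>0$. Some values:
\begin{center}
\begin{tabular}{l|cccc}
$\lambda$ & $1/4$ & $1/10$ & $1/100$ & $0$\\ \hline
exponent in \cite{ADRS} for $\epsilon=0.1$ & $200$ & $800$ & $9800$ & none\\
$\kappa(\lambda)$ & $1/6$ & $1/3$ & $\approx0.668$ & $1$
\end{tabular}
\end{center}
Since $\Phi(w)-r=w\big(w-\frac{1-r^2}{1-rw}\big)$, the supremum in \eqref{eq:kappa} is attained at $w=0$ exactly when $r$ is at most the largest root of $4r(1-r^2)=1$, that is, when $\lambda\ge\lambda_c\approx0.0442$. In this range $\kappa(\lambda)=\frac{1-2\lambda}{2+4\lambda}$, and regular graphs are worst inputs. Below $\lambda_c$ it is worse to take a regular graph and add vertices that are adjacent to the whole opposite side.

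The exponent arises from maximizing a single statistic of the graph,
\[
S=S(G)=\sum_{i,j}Q_{ij}^2 .
\]
It can be computed before sampling starts, and it gives the sample size graph by graph.

\begin{theorem}\label{thm:cutoff}
Let $G$ be $\lambda$-dense with $\lambda>0$, and let $t>0$ and $0<\epsilon<1$. If $N\ge n^{(S-1)/2}e^{t\sqrt{\log n}}$, the expected relative error of $I_N$ is at most $C_\lambda/t$. If $N\le n^{(S-1)/2}e^{-t\sqrt{\log n}}$, then $\PP(I_N\ge\epsilon M(G))\le C_\lambda/(\epsilon t)$.
\end{theorem}

Our last result is polynomial in $1/\epsilon$, and it allows degrees below $n/2$.

\begin{theorem}\label{thm:poly}
Let $\delta>0$, $0<\epsilon<1$ and $0\le k\le n$. If $G$ has a perfect matching and all its degrees are at least $(n-k)/2$, then \eqref{eq:goal} holds for every $N\ge(ne^k)^{C_\delta}\epsilon^{-2-\delta}$.

Conversely, there is an absolute constant $c>0$ such that, if $k$ is large enough in terms of $\epsilon$, some such graph has $\PP(I_N\ge\epsilon M(G))\le\epsilon$ for every $N\le e^{ck}$.
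\end{theorem}

Like the theorem of \cite{ADRS}, Theorem~\ref{thm:main} concerns fixed $\epsilon$. We have not optimized the exponent $C_\delta$ in Theorem~\ref{thm:poly}.

The starting point is the principle of Chatterjee and Diaconis \cite{CD} that the sample size is governed by the typical log-weight under the target measure. In \cite{ADRS} the mean log-weight is bounded by $\frac{1-2\lambda}{8\lambda}\log n+O_\lambda(1)$, and Markov's inequality then puts $\epsilon^{-2}$ in the exponent. We show that the log-weight concentrates at $\frac{S-1}2\log n$, and we solve the extremal problem for $S$. The resulting $\kappa(\lambda)$ is smaller than $\frac{1-2\lambda}{8\lambda}=\frac r{2(1-r)}$ for every $\lambda>0$.

Section~\ref{sec:back} gives background and discusses other algorithms. The theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:app} gives applications to expectations and to regular graphs of low density. Appendix~\ref{sec:example} contains the example for Theorem~\ref{thm:poly}.

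\section{Notation and Background}\label{sec:back}

\subsection{Graph Notation}

Throughout, $n\ge2$ and $G$ has a perfect matching. Perfect matchings are written as permutations $\sigma$, and $\mathcal N(v)$ is the set of neighbors of $v$. Constants $C$ depend only on their subscripts and may change from line to line.

The matrix $Q$ is the limit of the matrices $(a_ib_jA_{ij})$ obtained by alternately normalizing the rows and the columns of $A$. By Sinkhorn and Knopp \cite{SK}, the limit exists and is doubly stochastic. It vanishes on the edges that lie in no perfect matching, and it has the form $a_ib_j$, with $a_i,b_j>0$, on the other edges. As in \cite{ADRS}, we analyze the algorithm with the exact $Q$. We write $Q(I,T)=\sum_{i\in I,j\in T}Q_{ij}$.

By Hall's theorem, if all degrees exceed $n/2$, then every edge lies in a perfect matching.

The function $g(x)=x\log(e/x)$ increases from $0$ to $1$ on $[0,1]$. For $x,y\in[0,1]$ and $L\ge1$,
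\begin{equation}\label{eq:g}
g(x)\le Lg(y)\ \text{ if } x\le Ly,\qquad g(x)^2\le2x,\qquad xg(x)\le x^2\log(en)+\frac xn .
\end{equation}
Put $H=H(G)=\sum_{i,j}Q_{ij}g(Q_{ij})$, so that $1\le S\le H\le S\log(en)+1$.

\subsection{Background on Importance Sampling}

Let $\nu\ll\mu$ be probability measures with $\rho=d\nu/d\mu$, and let $\bar\rho_N$ be the average of $\rho$ over $N$ independent samples from $\mu$. The first two bounds below are a form of the truncation argument in \cite{CD}.

\begin{lemma}\label{lem:is}
For $a,\epsilon>0$ and $0<\theta\le1$,
\begin{align}
\E|\bar\rho_N-1|&\le\sqrt{a/N}+2\,\PP_\nu(\rho>a),\label{eq:is1}\\
\PP(\bar\rho_N\ge\epsilon)&\le N/a+\PP_\nu(\rho\le a)/\epsilon,\label{eq:is2}\\
\E|\bar\rho_N-1|^{1+\theta}&\le4N^{-\theta}\,\E_\nu\rho^\theta.\label{eq:is3}
\end{align}
\end{lemma}

\begin{proof}
Under $\mu$, the variable $\rho\one_{\rho\le a}$ has second moment at most $a$, and $\rho\one_{\rho>a}$ has mean $\PP_\nu(\rho>a)$. This gives \eqref{eq:is1}. With probability at least $1-N/a$ no sample has $\rho>a$, so Markov's inequality for the average of $\rho\one_{\rho\le a}$ gives \eqref{eq:is2}. For \eqref{eq:is3}, use $\E_\mu|\rho-1|^{1+\theta}\le2\E_\mu\rho^{1+\theta}$ and the inequality of von Bahr and Esseen \cite{BE}: $\E|\sum\xi_l|^p\le2\sum\E|\xi_l|^p$ for independent centered $\xi_l$ and $1\le p\le2$.
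\end{proof}

\subsection{Background on Permanents}

Other algorithms have strong guarantees on the graphs considered here. Huber \cite{Hub} gave a rejection sampler for $\gamma n$-regular graphs that runs in expected time $O(n^{1.5+0.5/\gamma})$, and Huber and Law \cite{HL} extended the method to $\lambda$-dense graphs. Harviainen and Koivisto \cite{HK} turned the upper bounds used for rejection into a different SIS proposal with accuracy guarantees. Chen, Guo, Vigoda and Yang \cite{CGVY} recently approximated every nonnegative permanent to fixed accuracy in time $\widetilde O(n^3)$, and Yi \cite{Yi} gave a deterministic fully polynomial scheme for each fixed $\lambda>0$. These results do not address the estimator $I_N$. Closer to our question, Diaconis and Kolesnik \cite{DK} proved limit theorems for the log-weight of SIS on particular families of graphs.

We quote two estimates. Let $J$ be the matrix with all entries $1/n$. The first is the van der Waerden bound \cite{Ego,Fal}: every doubly stochastic $Q$ satisfies
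\begin{equation}\label{eq:vdw}
\per Q\ge n!/n^n\ge\sqrt n\,e^{-n}.
\end{equation}
The second is McCullagh's formula \cite{McC}, in the uniform version proved by Divoux and Wang \cite[Proposition 3.1]{DW}. Fix $K<\infty$ and $s<1$. Uniformly over doubly stochastic $Q$ with entries at most $K/n$ and $\|Q-J\|_{\rm op}\le s$,
\begin{equation}\label{eq:mcc}
\per Q=(1+o(1))\,\frac{n!}{n^n}\,\det\big(I-(Q-J)^T(Q-J)\big)^{-1/2}.
\end{equation}
Formula \eqref{eq:mcc} is needed only for lower bounds on the sample size. In the next lemma, the upper bound on the entries is due to Huber and Law \cite{HL}.

\begin{lemma}\label{lem:dense}
Let $G$ be $\lambda$-dense with $\lambda>0$, and put $K=1/(2\lambda)$. Then $1/(Kn)\le Q_{ij}\le K/n$ on every edge, and $\per Q\le C_\lambda\sqrt n\,e^{-n}$.
\end{lemma}

\begin{proof}
Here $Q_{ij}=a_ib_jA_{ij}$. For any row $i$ and column $j$,
\[
\frac nK\le|\mathcal N(i)|+|\mathcal N(j)|-n\le Q(\mathcal N(j),\mathcal N(i))
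\le\sum_{i'\in\mathcal N(j)}a_{i'}\sum_{j'\in\mathcal N(i)}b_{j'}=\frac1{a_ib_j}.
\]
So $a_ib_j\le K/n$ for all pairs, and the last equality then gives $1/(a_ib_j)\le Kn$. Any two columns have at least $n/K$ common neighbors. Hence $Q^TQ\ge K^{-3}J$ entrywise, and $\|Q-J\|_{\rm op}^2\le1-K^{-3}$. The squared singular values of $Q-J$ sum to $S-1\le K$, so the determinant in \eqref{eq:mcc} is at least $e^{-K^4}$.
\end{proof}

We also need a bound of Br\'egman type. Its proof is the random-order argument of Radhakrishnan \cite{Rad}, in a weighted form close to those of \cite{CK,AR}.

\begin{lemma}\label{lem:breg}
If $(c_{ij})$ is a nonnegative $n\times n$ matrix with positive row sums $c_i$, then
\[
\per(c_{ij})\le e^{-n}\prod_i\sum_jc_{ij}\min\big\{3,\ 1+6g(c_{ij}/c_i)\big\}.
\]
\end{lemma}

\begin{proof}
Let $(p_{ij})$ be row-stochastic, and let $u_1,\dots,u_n$ be independent and uniform on $[0,1]$. In decreasing order of $u_i$, let row $i$ pick an unused column $j$ with probability proportional to $p_{ij}$, stopping if this is impossible. Given $u$, a permutation $\sigma$ of positive weight is produced with probability $\prod_ip_{i\sigma(i)}/R_i$, where $R_i=\sum_lp_{i\sigma(l)}\one_{u_l\le u_i}$. With $p=p_{i\sigma(i)}$, Jensen's inequality gives
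\[
\E\log R_i\le\int_0^1\log(p+u(1-p))\,du=\frac{p\log(1/p)}{1-p}-1\le g(p)-1,
\]
where the fraction is read as $1$ if $p=1$. By Jensen's inequality again, $\sigma$ has probability at least $e^n\prod_ip_{i\sigma(i)}e^{-g(p_{i\sigma(i)})}$. Summing over $\sigma$ gives $\per(p_{ij}e^{-g(p_{ij})})\le e^{-n}$.

Now put $s_{ij}=g(\min\{1,ec_{ij}/c_i\})$, $z_i=\sum_jc_{ij}e^{s_{ij}}$ and $p_{ij}=c_{ij}e^{s_{ij}}/z_i$. Then $p_{ij}\le ec_{ij}/c_i$, so $g(p_{ij})\le s_{ij}$ and $c_{ij}\le z_ip_{ij}e^{-g(p_{ij})}$. Thus $\per(c_{ij})\le e^{-n}\prod_iz_i$. Finally, $e^{s_{ij}}\le1+2s_{ij}\le\min\{3,1+6g(c_{ij}/c_i)\}$ by \eqref{eq:g}.
\end{proof}

\section{The Sample Size of SIS for Counting Perfect Matchings}\label{sec:proof}

We first state four lemmas and deduce the theorems from them. The remaining subsections prove the lemmas.

\subsection{Weights for General Bipartite Graphs}

A run of the algorithm produces an ordering of the rows and a perfect matching $\sigma$. Let $\mu$ be the law of this pair, let $\nu$ be the uniform law on all such pairs, and put $\rho=d\nu/d\mu$. Then $I_N/M(G)=\bar\rho_N$.

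When row $i$ is visited, let $R_i$ be the sum of $Q_{ij}$ over the unused columns $j$, and let $R_i^*$ be the sum over those that keep the matching extendable. The product $\prod_iQ_{i\sigma(i)}$ is the same for all perfect matchings, so it equals $\per Q/M(G)$. Therefore
\begin{equation}\label{eq:rho}
\rho=\frac{\prod_iR_i^*}{\per Q},\qquad Q_{i\sigma(i)}\le R_i^*\le R_i .
\end{equation}

\begin{lemma}\label{lem:typical}
(a) For every $G$ with $n\ge16$,
\[
\E_\nu\Big(\log\rho-\frac{S-1}2\log n\Big)_+\le\frac{CS\log n}{\log\log n}.
\]
(b) If $G$ is $\lambda$-dense with $\lambda>0$, then $\E_\nu\big|\log\rho-\frac{S-1}2\log n\big|\le C_\lambda\sqrt{\log n}$.
\end{lemma}

\begin{lemma}\label{lem:extremal}
Let $0\le\lambda<\frac12$. Every $\lambda$-dense graph has $S\le1+2\kappa(\lambda)$, and the maximum of $S$ over these graphs tends to $1+2\kappa(\lambda)$ as $n\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:H}
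If all degrees of $G$ are at least $(n-k)/2$, where $k\ge0$, then $H\le3\log(en)+k+1$.
\end{lemma}

\begin{lemma}\label{lem:moment}
For every $G$ and every $0<\theta<1$, we have $\E_\nu\rho^\theta\le e^{C_\theta H}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Use \eqref{eq:is1} with $a=n^{(S-1)/2}e^{t\sqrt{\log n}/2}$, and \eqref{eq:is2} with $a=n^{(S-1)/2}e^{-t\sqrt{\log n}/2}$. In both cases the first term is at most $C/t$. The $\nu$-probability is at most $C_\lambda/t$ by Lemma~\ref{lem:typical}(b) and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=n^{\kappa(\lambda)+\delta/2}$. By Lemma~\ref{lem:extremal}, $(S-1)/2\le\kappa(\lambda)\le1$. Lemma~\ref{lem:typical}(a) therefore gives
\begin{equation}\label{eq:tail}
\PP_\nu(\rho>a)\le\frac C{\delta\log\log n},
\end{equation}
and (i) follows from \eqref{eq:is1}. For $\lambda>0$, part (ii) follows by applying Theorem~\ref{thm:cutoff} to a graph that maximizes $S$. For $\lambda=0$, note that $\Phi(w)\to1+w^2$ as $r\to1$ for each $w<1$. So some $\lambda'>0$ has $\kappa(\lambda')>1-\delta/2$, and we apply (ii) with $\lambda'$ and $\delta/2$.
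\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\theta=1/(1+\delta)$ in \eqref{eq:is3} and Lemma~\ref{lem:moment}. Since $H\ge1$, it follows that for every graph
\begin{equation}\label{eq:general}
N\ge e^{C_\delta H}\epsilon^{-2-\delta}\quad\text{implies \eqref{eq:goal}.}
\end{equation}
Lemma~\ref{lem:H} now gives the first assertion. The converse is proved in Appendix~\ref{sec:example}.
\end{proof}

\begin{remark}
Our upper bounds on $\rho$ use only $R_i^*\le R_i$. They remain valid if the algorithm skips the extendability tests and gives weight zero to a run that gets stuck. Given $Q$, a sample then costs $O(n^2)$ arithmetic operations.
\end{remark}

\subsection{Concentration of the Log-weight}

We first fix the matching and average over the order. Give the rows independent uniform labels $u_i\in[0,1]$, and visit them in decreasing order of their labels. Under $\nu$ the labels are independent of $\sigma$. With $B_{ij}=Q_{i\sigma(j)}$, we have $R_i=\sum_jB_{ij}\one_{u_j\le u_i}$. Define
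\[
v_i=\sum_jB_{ij}^2,\quad\tau_{ij}=\max\{B_{ij},v_i\},\quad
F=\sum_{i,j}B_{ij}^2\log\frac1{\tau_{ij}},\quad
\Lambda=n+\sum_i\log\max\Big\{R_i,\frac{u_i}2\Big\}.
\]
Neither $v_i$ nor $F$ depends on $\sigma$. Note that $1/n\le v_i\le1$, $\sum_iv_i=S$ and $\sum_jB_{ij}\tau_{ij}\le2v_i$.

\begin{prop}\label{prop:fixed}
For every fixed $\sigma$, with the expectation taken over the labels,
\[
\E\Big|\Lambda-\sum_iB_{ii}\log\frac1{\tau_{ii}}+\frac F2\Big|\le C\big(S+\tr B+\sqrt F\big).
\]
\end{prop}

\begin{proof}
Put $y_i=R_i/u_i-1$ and $\phi(y)=\log\max\{1+y,\frac12\}$, so that $\Lambda=\sum_i(1+\log u_i+\phi(y_i))$. We expand $\phi$ to second order, after discarding the terms of $y_i$ that may be large. Let $h_{ii}=0$, and for $i\ne j$ let
\[
h_{ij}(u,u')=B_{ij}\one_{u>\tau_{ij}}\Big(\frac{\one_{u'<u}}u-1\Big).
\]
We write $h_{ij}$ for $h_{ij}(u_i,u_j)$, and we put $Z_i=\sum_jh_{ij}$ and $D_i=B_{ii}\one_{u_i>\tau_{ii}}/u_i\in[0,1]$. Given $u_i$, the terms of $Z_i$ are independent and centered, with
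\begin{equation}\label{eq:h}
|h_{ij}|\le\frac{B_{ij}}{u_i}\one_{u_i>\tau_{ij}}\le1,\qquad
\sum_j\E(h_{ij}^2\mid u_i)\le\frac{v_i}{u_i}\one_{u_i>v_i}\le1 .
\end{equation}
The number $V=\sum_{i,j}\E h_{ij}^2=\sum_{i\ne j}B_{ij}^2\big(\log\frac1{\tau_{ij}}-1+\tau_{ij}\big)$ satisfies $F-S-\tr B\le V\le F$.

\smallskip\noindent\emph{Step 1: the remainder.} We claim that
\begin{equation}\label{eq:rem}
\E\big|\phi(y_i)-D_i-Z_i+\tfrac12Z_i^2\big|\le C(v_i+B_{ii}).
\end{equation}
On the event $u_i\le\tau_{ii}$ we have $D_i=0$ and $\E(|Z_i|+Z_i^2\mid u_i)\le2$. Also $|\phi(y_i)|\le\log(2+2R_i/u_i)$, which has conditional mean at most $\log(4+2\tau_{ii}/u_i)$ by Jensen's inequality. So this event contributes at most $C\tau_{ii}$.

On the event $u_i>\tau_{ii}$,
\[
y_i-D_i-Z_i=-B_{ii}+\sum_{j\ne i}B_{ij}\one_{u_i\le\tau_{ij}}\Big(\frac{\one_{u_j<u_i}}{u_i}-1\Big),
\]
and the right side has $L^1$ norm at most $B_{ii}+4v_i$. As $\phi$ is $2$-Lipschitz, we may replace $\phi(y_i)$ by $\phi(D_i+Z_i)$. Since $|\phi(y)-y+y^2/2|\le C|y|^3$ for all real $y$, the remaining error is at most $C(D_i^2+D_i|Z_i|+|Z_i|^3)$. Now $\E D_i^2\le B_{ii}$, and $\E D_i|Z_i|\le B_{ii}\int_{v_i}^1v_i^{1/2}u^{-3/2}du\le2B_{ii}$. By Rosenthal's inequality, applied conditionally on $u_i$,
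\[
\E|Z_i|^3\le C\int_{v_i}^1\Big(\frac{v_i}u\Big)^{3/2}du+C\sum_j\int_{\tau_{ij}}^1\frac{B_{ij}^3}{u^2}\,du\le Cv_i .
\]
This proves \eqref{eq:rem}.

\smallskip\noindent\emph{Step 2: the linear terms.} For $i\ne j$,
\[
\bar h_{ij}:=\int_0^1h_{ij}(u,u_j)\,du=-B_{ij}(1+\log u_j)+B_{ij}\Big(\tau_{ij}-\log_+\frac{\tau_{ij}}{u_j}\Big).
\]
The last term has $L^1$ norm at most $2B_{ij}\tau_{ij}$. Because the columns of $B$ sum to one, $\sum_j(1+\log u_j)+\sum_{i\ne j}\bar h_{ij}$ has $L^1$ norm at most $\tr B+4S$.

Each $h_{ij}-\bar h_{ij}$ has mean zero in either of its two variables. Terms with different index sets are therefore orthogonal, and the sum of all of them has second moment at most $2V$. The $D_i$ are independent, with means $B_{ii}\log(1/\tau_{ii})$ and total variance at most $\tr B$. Together with $S\ge1$, these estimates give
\begin{equation}\label{eq:lin}
\E\Big|\sum_i\Big(1+\log u_i+Z_i+D_i-B_{ii}\log\frac1{\tau_{ii}}\Big)\Big|\le C(S+\tr B+\sqrt V).
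\end{equation}

\noindent\emph{Step 3: the quadratic term.} We claim that
\begin{equation}\label{eq:quad}
\E\Big(\sum_iZ_i^2-V\Big)^2\le CV.
\end{equation}
Write $\sum_iZ_i^2=\sum_{i,j}h_{ij}^2+\sum_i\sum_{j\ne l}h_{ij}h_{il}$. The first sum has mean $V$. In its variance, pairs of terms with the same index set contribute at most $2\sum\E h_{ij}^4\le2V$. Pairs that share only the index $k$ contribute at most $\E\Sigma_k^2$, where
\[
\Sigma_k=\sum_j\E(h_{kj}^2\mid u_k)+\sum_i\E(h_{ik}^2\mid u_k)\le1+\sum_i\frac{B_{ik}^2}{\tau_{ik}}\le2
\]
by \eqref{eq:h}. As $\sum_k\E\Sigma_k=2V$, the variance of the first sum is at most $6V$.

From each term $h_{ij}h_{il}$ of the second sum, subtract its integral over $u_i$. The difference has mean zero in each of its three variables. By orthogonality and \eqref{eq:h}, the sum of the differences has second moment at most $6\sum_i\sum_{j\ne l}\E h_{ij}^2h_{il}^2\le6V$. What we subtracted is $\sum_{j\ne l}W_{jl}(u_j,u_l)$, where
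\[
W_{jl}(u',u'')=\sum_i\int_0^1h_{ij}(u,u')h_{il}(u,u'')\,du .
\]
This is the kernel of $\mathcal T^*\mathcal T$, where $\mathcal T$ is the operator on $L^2(\{1,\dots,n\}\times[0,1])$ with kernel $h_{ij}(u,u')$. We have $\|\mathcal T\|_{\rm HS}^2=V$. Moreover, $|h_{ij}(u,u')|\le B_{ij}(\one_{u'<u}/u+1)$ and $\|B\|_{\rm op}=1$, while the kernel $\one_{u'<u}/u$ has operator norm at most $2$ by Hardy's inequality. Hence $\|\mathcal T\|_{\rm op}\le3$. Each $W_{jl}$ has mean zero in either variable, so
\[
\E\Big(\sum_{j\ne l}W_{jl}(u_j,u_l)\Big)^2\le2\|\mathcal T^*\mathcal T\|_{\rm HS}^2\le18V.
\]
This proves \eqref{eq:quad}. The proposition follows from \eqref{eq:rem}, \eqref{eq:lin} and \eqref{eq:quad}.
\end{proof}

The quantities in Proposition~\ref{prop:fixed} that depend on $\sigma$ are sums over its edges. The next lemma shows that $Q$ predicts such sums.

\begin{lemma}\label{lem:linear}
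Let $0\le\xi_{ij}\le g(Q_{ij})$, and put $\Delta=\sum_i\xi_{i\sigma(i)}-\sum_{i,j}Q_{ij}\xi_{ij}$. For $n\ge16$ we have $\E_\nu\Delta_+\le CS\log n/\log\log n$. If $G$ is $\lambda$-dense with $\lambda>0$, then $\E_\nu|\Delta|\le C_\lambda$.
\end{lemma}

\begin{proof}
For real $t$ let $c_{ij}=Q_{ij}e^{t\xi_{ij}}$, so that $\E_\nu\exp(t\sum_i\xi_{i\sigma(i)})=\per(c_{ij})/\per Q$. By Lemma~\ref{lem:breg}, \eqref{eq:vdw} and $\log x\le x-1$,
\begin{equation}\label{eq:mgf}
\log\E_\nu e^{t\Delta}\le\sum_{i,j}Q_{ij}(e^{t\xi_{ij}}-1-t\xi_{ij})+6\sum_{i,j}c_{ij}\,g(c_{ij}/c_i).
\end{equation}
If $t>0$, then $c_i\ge1$, so $c_{ij}g(c_{ij}/c_i)\le e^{2t\xi_{ij}}Q_{ij}g(Q_{ij})$. For $0\le\xi\le1$ we have $e^{t\xi}-1-t\xi\le e^t\xi^2$ and $e^{2t\xi}\le1+e^{2t}\xi$. Since $g(x)^2\le2x$, the right side of \eqref{eq:mgf} is at most $6H+14e^{2t}S$. This is at most $CS\log n$ for $t=\frac12\log\log n$. The first claim follows from $\E_\nu\Delta_+\le t^{-1}\log(1+\E_\nu e^{t\Delta})$.

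In the dense case, Lemma~\ref{lem:dense} gives $\xi_{ij}\le\xi_0:=K\log(en)/n$. For $t=\pm1/(\xi_0\sqrt n)$ the right side of \eqref{eq:mgf} is at most $1+CH$. Hence $\E_\nu|\Delta|\le CH\xi_0\sqrt n\le C_\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Apply Lemma~\ref{lem:linear} with $\xi_{ij}=Q_{ij}$ and with $\xi_{ij}=Q_{ij}\log(1/\max\{Q_{ij},v_i\})$. In these two cases $\Delta$ equals $\tr B-S$ and $\sum_iB_{ii}\log(1/\tau_{ii})-F$. Since $F\le S\log n$, Proposition~\ref{prop:fixed} gives
\[
\E_\nu(\Lambda-F/2)_+\le CS\log n/\log\log n.
\]
By \eqref{eq:rho} and \eqref{eq:vdw}, $\log\rho\le\Lambda-\frac12\log n$. This proves (a).

For (b) we may assume $n\ge1/\lambda$. Now $1/n\le\tau_{ij}\le K/n$ and $S\le K$, so $F=S\log n+O_\lambda(1)$. The same two applications of Lemma~\ref{lem:linear} give $\E_\nu|\Lambda-\frac S2\log n|\le C_\lambda\sqrt{\log n}$. Also $\log\per Q=-n+\frac12\log n+O_\lambda(1)$ by Lemma~\ref{lem:dense} and \eqref{eq:vdw}. In view of \eqref{eq:rho}, it remains to show that for each $\sigma$ the two nonnegative sums
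\[
\sum_i\log_+\frac{u_i}{2R_i}\qquad\text{and}\qquad\sum_i\log\frac{R_i}{R_i^*}
\]
have mean at most $C_\lambda$.

We have $R_i\ge R_i^*\ge1/(Kn)$. Given $u_i=u$, the variable $R_i$ is a sum of independent terms in $[0,K/n]$, and its mean is at least $u$. By Chernoff's bound, the first sum has mean at most $n\int_0^1\log_+(Knu)\,e^{-nu/(8K)}du\le C_\lambda$.

For the second sum, consider the step at which $k$ rows remain. Its term is at most $\log(K^2k)$, and it vanishes if the remaining graph has all degrees above $k/2$. That graph is induced by the endpoints of $k$ uniformly chosen edges of $\sigma$. A remaining vertex is adjacent to its partner and to a hypergeometric number of the other $k-1$ vertices opposite it, with success proportion at least $(1+\lambda)/2$. By Hoeffding's inequality, the term is nonzero with probability at most $2ke^{-\lambda^2(k-1)/2}$. Summing over $k$ completes the proof.
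\end{proof}

\subsection{Bounding the Scaled Matrix for Dense Graphs}

We obtain the bound on $S$ by adding two elementary inequalities, one summed over edges and one over non-edges. Both are equalities for the extremal graphs.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Put $\gamma=\frac12+\lambda$ and $\eta=1-\gamma$, so that $r=\eta/\gamma$ and $1+r=1/\gamma$.

Suppose first that some edge lies in no perfect matching, which forces $\lambda=0$. By Hall's theorem, $A$ has a zero block whose two side lengths are positive and add up to $n$. The degree bound forces both to be $n/2$. Then $Q$ consists of two constant blocks of order $n/2$, and $S=2\le1+2\kappa(0)$.

So we may assume $Q_{ij}=a_ib_jA_{ij}$. Give row $i$ the weight $x_i=a_i\sum_jb_j$ and column $j$ the weight $x_j=b_j\sum_ia_i$, regarding rows and columns as distinct vertices. The weights have the same mean $m$ on both sides, and for every vertex $v$
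\begin{equation}\label{eq:x}
Q_{ij}=\frac{x_ix_jA_{ij}}{mn},\qquad\frac1n\sum_{v'\in\mathcal N(v)}x_{v'}=\frac m{x_v}.
\end{equation}
This gives $x_v\ge1$, and then $x_v\le m/\gamma$. Write the degree of $v$ as $(\gamma+\eta\zeta_v)n$, with $0\le\zeta_v\le1$. Let $\langle\cdot\rangle$ denote the average over all $2n$ vertices.

Let $c>0$ and $\psi(x)=x+cm/x$. Expanding $\sum_{i,j}Q_{ij}(\psi(x_i)-\psi(x_j))^2\ge0$ with the help of \eqref{eq:x} gives
\begin{equation}\label{eq:edge}
mS\le\big\langle(x+cm/x)^2-(2cx^2+c^2m)(\gamma+\eta\zeta)\big\rangle .
\end{equation}
Let $\chi$ be nondecreasing. Summing $(\chi(x_i)-\chi(x_j))(x_i-x_j)\ge0$ over the non-edges, and using \eqref{eq:x} again, gives
\begin{equation}\label{eq:nonedge}
0\le\big\langle\chi(x)\big((1-\zeta)x-P+P/x\big)\big\rangle,\qquad P=m/\eta .
\end{equation}
Put $U=\eta mc^2$. For $0\le t\le2c\gamma-1$, the function
\[
\chi(x)=(2c\gamma-1)x-U(1+1/x)+t(U-x)
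\]
is increasing. Add \eqref{eq:edge} and \eqref{eq:nonedge} for this $\chi$. Among the terms that contain neither $\zeta$ nor $t$, those in $x^2$, $1/x$ and $1/x^2$ cancel, because $UP=c^2m^2$. What is left of them is the affine function
\[
2cm-\gamma c^2m+c^2m^2-(2c\gamma-1)P(x-1)-U(x+1).
\]
Since $\langle x\rangle=m$, we obtain
\begin{equation}\label{eq:master}
S\le L(m,c)+\langle\Gamma\rangle/m,
\end{equation}
where
\begin{align*}
L(m,c)&=2c+c^2(\gamma m-1)-\frac{(2c\gamma-1)(m-1)}\eta
=1+r+(\gamma m-1)\Big(c^2-\frac{2c}\eta+\frac1{\gamma\eta}\Big),\\
\Gamma&=\zeta x\big(U-(2c-1)x\big)+t(U-x)\big((1-\zeta)x-P+P/x\big).
\end{align*}

We record one identity. Put $w=c-1$ and $s=1-(2c-1)/U$, and suppose that $cm=1+U$. Then $1+U=1/(1-\eta c)=(1+r)/(1-rw)$, and in particular $rw<1$. Substituting $m=(1+U)/c$ and $\eta=U/(c(1+U))$ in the first expression for $L$ gives $L=2c+w(U-c)-(U-w)(2w-s)$. Therefore
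\begin{equation}\label{eq:identity}
cm=1+U\quad\Longrightarrow\quad L(m,c)+sw=w^2+(1+U)(1-w)=1+\Phi(w).
\end{equation}
We now choose $c$ and $t$ according to the size of $m$. Recall that $r=\Phi(0)\le2\kappa(\lambda)$.

\smallskip\noindent\emph{Case 1: $\gamma m\le1$.} Take $c=1/(2\gamma)$ and $t=0$. As $m\le2\le4\gamma$, we have $U\le\eta/\gamma=2c-1$, so $\Gamma\le0$. Hence $S\le L=1+r+(\gamma m-1)c^2\le1+r$.

\smallskip\noindent\emph{Case 2: $\gamma m>1$ and $m\ge2$.} The quadratic $q(z)=\eta mz^2-mz+1$ has $q(1)=1-\gamma m<0$. Let $c>1$ be its larger root, so that $cm=1+U$. Let $x_*\ge m$ be the largest weight of any vertex. Applying \eqref{eq:x} at that vertex gives $m-m/x_*\le\eta x_*$, which says $q(x_*/m)\ge0$. So $c\le x_*/m\le1/\gamma$, that is, $0<w\le r$.

Take $t=1-2w/(U-1)$. It is nonnegative because $U-1=cm-2\ge2w$. From $U=\eta c(1+U)\le c(1+U)/2$ we get $(U-1)(1-w)\le2w$, so $t\le w\le2c\gamma-1$, as required. For this $t$ we have $(1-t)U=2c-1-t$ and $s=t(U-1)/U$. Also $P=(1+U)^2/U$. With these relations, $\Gamma$ factors as
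\[
\Gamma=s(1+U-x)-(x-1)\Big(\frac{t(x-1-U)^2}x+(2c-1-t)\zeta x\Big)\le s(1+U-x).
\]
Thus $\langle\Gamma\rangle/m\le sw$. By \eqref{eq:master} and \eqref{eq:identity}, $S\le1+\Phi(w)\le1+2\kappa(\lambda)$. (If $w=r$, then $r<1$ and $\Phi$ is continuous at $r$.)

\smallskip\noindent\emph{Case 3: $1/\gamma<m<2$.} Here $\eta<\frac12$, so the larger root $c_2$ of $2\eta z^2-2z+1$ exceeds $1$, and this quadratic is nonpositive on $[1,c_2]$. Take $c=\min\{c_2,1/\gamma\}$ and $t=0$. Then $U\le2\eta c^2\le2c-1$, so $\Gamma\le0$ and $S\le L(m,c)$.

If $c=1/\gamma$, then $c^2-2c/\eta+1/(\gamma\eta)\le0$, so $S\le1+r$. Otherwise $c=c_2$ and $w<r$. The function $L(\cdot,c)$ is affine. It equals $1+r$ at $1/\gamma$, and it equals $1+\Phi(w)$ at $2$ by \eqref{eq:identity}, since $m=2$ gives $cm=1+U$ and $s=0$. So again $S\le1+2\kappa(\lambda)$.

\smallskip\noindent\emph{Sharpness.} Fix $0\le w<r$, and put $c=1+w$ and $h=1-w/(\eta c^2)$. Then $\eta<h\le1$. Suppose first that $\eta n$ and $hn$ are integers. Choose $hn$ vertices on each side of $K_{n,n}$, and delete the edges of an $\eta n$-regular bipartite graph on them. The result is $\lambda$-dense.

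Define $U$ and $m$ by $1+U=cm=1/(1-\eta c)$. Then $U=\eta mc^2$ and $m=1+hU$. Give the chosen vertices weight $1+U$ and the others weight $1$. These weights have mean $m$ and satisfy the second equation in \eqref{eq:x}, so they give the scaling $Q$. Since $\psi(1)=\psi(1+U)$, \eqref{eq:edge} is an equality. So is \eqref{eq:nonedge}, because non-edges join vertices of equal weight. With $t=0$ we have $\Gamma=0$ on the chosen vertices and $\Gamma=sU$ on the others, so $\langle\Gamma\rangle/m=sw$. Hence $S=1+\Phi(w)$.

For general $n$, replace $\eta$ and $h$ by $\lfloor\eta n\rfloor/n$ and $\lceil hn\rceil/n$. The corresponding parameters converge to $r$ and $w$, since $w/(1+w)^2$ is strictly increasing on $[0,1]$. So $S\to1+\Phi(w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Since $H\le n$, we may assume $k<n$. Put $d=\lceil(n-k)/2\rceil$, and suppose first that $Q_{ij}=a_ib_jA_{ij}$. Let $X_0$ be the $d$ rows with the smallest $a_i$, and $Y_0$ the $d$ columns with the smallest $b_j$. Put $\alpha=\sum_{X_0}a_i$, $\beta=\sum_{Y_0}b_j$ and $t=\alpha\beta$. The degree bound gives $a_i\beta\le1$ and $b_j\alpha\le1$ for all $i$ and $j$. In particular $Q_{ij}\le a_i/\alpha$ and $Q_{ij}\le b_j/\beta$. Hence
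\begin{equation}\label{eq:blocks}
\sum_{i\in X_0}\sum_jQ_{ij}^2\le1,\qquad\sum_{j\in Y_0}\sum_iQ_{ij}^2\le1,\qquad
Q(X_0,Y_0)\le t,\qquad t\max_{i,j}Q_{ij}\le1 .
\end{equation}
In general, apply this reasoning to the Sinkhorn iterates, whose row and column sums tend to $1$. Along a subsequence $X_0$ and $Y_0$ are constant and $t$ converges, so \eqref{eq:blocks} holds for $Q$ with some $t\ge0$. Its last inequality forces $t\le n$.

By \eqref{eq:g}, the entries in the rows $X_0$ or the columns $Y_0$ contribute at most $2\log(en)+1$ to $H$. The other entries sum to $Q(X_0,Y_0)+n-2d\le t+k$. They contribute at most $(t+k)\,g(1/\max\{1,t\})\le\log(en)+k$.
\end{proof}

\subsection{Bounding the Moments of the Weight}

Here we condition on the order of the columns instead of the matching.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
List the columns as $j_1,\dots,j_n$ in the reverse of the order in which they are used. Under $\nu$ this list is uniform and independent of $\sigma$. Put $T_k=\{j_1,\dots,j_k\}$ and $y_{ik}=\frac nkQ(i,T_k)$. If $i_k$ is the row matched to $j_k$, then $\rho\le\prod_ky_{i_kk}$ by \eqref{eq:rho} and \eqref{eq:vdw}. Let
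\[
\varphi(y)=\max\{y^\theta,1-\theta\},\qquad\ell(y)=1-\theta+\theta y,\qquad c_{ki}=Q_{ij_k}\varphi(y_{ik}).
\]
Then $\varphi\le\ell$. Given the list, the mean of $\rho^\theta$ is at most $\per(c_{ki})/\per Q$. By Lemma~\ref{lem:breg} and \eqref{eq:vdw}, this is at most $\prod_k\Pi_k$, where $\Pi_k=\sum_ic_{ki}\min\{3,1+6g(c_{ki}/c_k)\}$ and $c_k=\sum_ic_{ki}\ge1-\theta$.

As $\theta<1$, there is $L=L(\theta)\ge1$ with $3\varphi\le\ell$ on $[L,\infty)$. Let $\tilde\varphi$ equal $\varphi$ on $[0,L)$ and $3\varphi$ on $[L,\infty)$, so that $\tilde\varphi\le\ell$. If $y_{ik}<L$, then $g(c_{ki}/c_k)\le\frac L{1-\theta}g(Q_{ij_k})$. With $H_j=\sum_iQ_{ij}g(Q_{ij})$, it follows that
\[
\Pi_k\le\sum_iQ_{ij_k}\tilde\varphi(y_{ik})+C_\theta H_{j_k}.
\]

Put $\omega(z)=\min\{z,z^\theta\}$. For $y,z\ge0$ we have $\tilde\varphi(y+z)\le\ell(y)+C_\theta\,\omega(z)$. For $z\le1$ this follows from $\tilde\varphi\le\ell$. For $z>1$ it follows from $\tilde\varphi(y+z)\le3y^\theta+3z^\theta\le\ell(y)+3L+3z^\theta$. Apply it with $y=\frac nkQ(i,T_{k-1})$ and $z=\frac nkQ_{ij_k}$. This gives $\Pi_k\le U_k+C_\theta(\beta_{j_kk}+H_{j_k})$, where
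\[
U_k=1-\theta+\frac{\theta n}k\sum_iQ_{ij_k}Q(i,T_{k-1}),\qquad\beta_{jk}=\sum_iQ_{ij}\,\omega(nQ_{ij}/k).
\]
We have $U_k\ge1-\theta$ and $\sum_jH_j=H$. Also $\beta_{jk}\le2H_j$ when $k>n/2$. Therefore
\begin{equation}\label{eq:prod}
\E_\nu\rho^\theta\le e^{C_\theta H}\,\E\prod_k\big(U_k+C_\theta\beta_{j_kk}\one_{k\le n/2}\big).
\end{equation}

Condition on $j_1,\dots,j_{k-1}$, and put $q_i=Q(i,T_{k-1})$. These numbers sum to $k-1$, and $j_k$ is uniform outside $T_{k-1}$. By concavity of $q(1-q)$, the conditional mean of $\sum_iQ_{ij_k}q_i$ is
\[
\frac1{n-k+1}\sum_iq_i(1-q_i)\le\frac{k-1}n .
\]
So $U_k$ has conditional mean at most $1$, and the $k$th factor in \eqref{eq:prod} has conditional mean at most $1+\frac{2C_\theta}n\sum_j\beta_{jk}$. These bounds are deterministic, so their product bounds the expectation in \eqref{eq:prod}. Finally, for $0<q\le1$,
\[
\frac1n\sum_{k=1}^n\omega(nq/k)\le\int_0^1\omega(q/u)\,du=q\log\frac1q+\frac q{1-\theta}\le\frac{g(q)}{1-\theta}.
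\]
Hence $\frac1n\sum_{j,k}\beta_{jk}\le H/(1-\theta)$, and the lemma follows.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Expectations over Perfect Matchings}

For a function $f$ on perfect matchings, its uniform mean $\E_\nu f$ is estimated by
\[
J_N(f)=\frac{\sum_lf(\sigma_l)/p_l}{\sum_l1/p_l},
\]
where $\sigma_l$ is the matching produced in the $l$th run. The sample bound for this task in \cite{ADRS} has exponent $\frac{16-32\lambda}\lambda\epsilon^{-4}$. The exponent $\kappa(\lambda)$ is enough here too.

\begin{corollary}
Fix $0\le\lambda<\frac12$ and $\epsilon,\delta>0$. If $n$ is large, $G$ is $\lambda$-dense and $N\ge n^{\kappa(\lambda)+\delta}$, then every $f$ satisfies
\[
\PP\big(|J_N(f)-\E_\nu f|>\epsilon\|f\|_{L^2(\nu)}\big)\le\epsilon .
\]
\end{corollary}

\begin{proof}
Normalize $\|f\|_{L^2(\nu)}=1$, and let $a=n^{\kappa(\lambda)+\delta/2}$. Under $\mu$, the variable $f\rho\one_{\rho\le a}$ has second moment at most $a$, and $|f|\rho\one_{\rho>a}$ has mean at most $\PP_\nu(\rho>a)^{1/2}$. By \eqref{eq:tail}, the sample average of $f\rho$ differs from $\E_\nu f$ by $o(1)$ in $L^1$, uniformly in $f$ and $G$. Apply this to $f$ and to the constant function $1$, and take the ratio.
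\end{proof}

\subsection{Regular Graphs and Latin Rectangles}

The authors of \cite{ADRS} ask for guarantees on graphs that are not $\lambda$-dense. Such graphs occur in their experiments: the ways to add a row to a $k\times n$ Latin rectangle are the perfect matchings of an $(n-k)$-regular graph.

Lemma~\ref{lem:typical}(a) and \eqref{eq:general} hold for all graphs. If $G$ is $d$-regular, then $Q=A/d$, so $S=n/d$ and $H=\frac nd\log(ed)$. Thus $(ed)^{C_\delta n/d}\epsilon^{-2-\delta}$ samples suffice, which is subexponential in $n$ as soon as $d\to\infty$. If $d\ge\alpha n$ for a fixed $\alpha>0$, and $\epsilon$ is fixed, then Lemma~\ref{lem:typical}(a) and \eqref{eq:is1} show that $n^{\frac{1-\alpha}{2\alpha}+\delta}$ samples suffice for large $n$. No expansion or connectivity is assumed.

\appendix
\section{An Example for the Necessity of the Degree Condition}\label{sec:example}

We prove the converse in Theorem~\ref{thm:poly}. The example pads a sparse graph with complete blocks, in the manner of Broder's reduction \cite{Bro}. Choose $p\in\{\lfloor k/3\rfloor-1,\lfloor k/3\rfloor\}$ so that $q=(n-3p)/2$ is an integer. Let
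\[
A_0=\begin{pmatrix}0&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad
A=\begin{pmatrix}\one&\one&\one\\0&I_p\otimes A_0&\one\\0&0&\one\end{pmatrix},
\]
where the diagonal blocks of $A$ have orders $q$, $3p$ and $q$, and $\one$ is a block of ones. All degrees are at least $q\ge(n-k)/2$.

Perfect matchings use only the diagonal blocks. So $Q$ is block diagonal, and the algorithm treats the blocks separately. It samples the two complete blocks uniformly. Under $\nu$, the weight $\rho$ is therefore a product of $p$ independent copies of the weight $\rho_0$ for $A_0$.

The scaling of $A_0$ has $a=b=(1,\frac12,\frac12)$. When its first row is visited first, each of its four matchings has probability $\frac13$ or $\frac16$. So $\rho_0$ is not constant, and $D=\E_\nu\log\rho_0>0$. By the law of large numbers, $\PP_\nu(\rho\le e^{pD/2})\to0$ as $k\to\infty$. Now \eqref{eq:is2}, with threshold $e^{pD/2}$, gives $\PP(I_N\ge\epsilon M(G))\le\epsilon$ for all $N\le e^{pD/4}$ once $k$ is large. Since $p\ge k/4$ for large $k$, we may take $c=D/16$. \qed

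\end{document}
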